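\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\tr}{tr}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Determining hyperbolic \\ 3--manifolds by a single surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

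\begin{abstract}
\noindent We prove that two closed, orientable, hyperbolic 3--manifolds are commensurable as soon as they have one surface in common that is sufficiently close to being totally geodesic without being so. No arithmetic assumption is made. We deduce that nearly geodesic surfaces determine the commensurability class, and that their multiplicities decide whether the manifold is arithmetic.
\end{abstract}

\section{Introduction}

A central problem about closed hyperbolic manifolds is to decide how much of the manifold can be recovered from its closed geodesics. For arithmetic manifolds of dimension 2 and 3, the length spectrum determines the commensurability class, by work of Reid \cite{Re} and Chinburg--Hamilton--Long--Reid \cite{CHLR}. Without arithmeticity this is open, and Futer--Millichap \cite{FM} built incommensurable 3--manifolds whose length spectra agree up to any given length.

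McReynolds and Reid proposed replacing geodesics by surfaces. They showed that the totally geodesic surfaces determine the commensurability class of an arithmetic hyperbolic 3--manifold that contains one \cite{MR1}, and that the set of all surface subgroups does so for every closed hyperbolic 3--manifold \cite{MR2}. The latter proof uses only virtual fibers, whose ending laminations recover a finite cover of the manifold. The true analogs of closed geodesics are the quasi-Fuchsian surfaces, and especially the nearly geodesic ones of Kahn--Markovic \cite{KM}. These have compact convex cores, and no finite cover can be rebuilt from them in this way. In this article we show that a single such surface nevertheless suffices (see Theorem \ref{precise} for the general statement).

A surface subgroup of $\PSL(2,\C)$ is \emph{$K$--quasi-Fuchsian} if it is conjugate to a cocompact Fuchsian group by a $K$--quasiconformal map. We call it \emph{Fuchsian} if its limit set is a round circle.

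\begin{theorem}\label{main}
Let $M_1=\Hy^3/\Gamma_1$ and $M_2=\Hy^3/\Gamma_2$ be closed, orientable, hyperbolic $3$--manifolds. There is $\epsilon>0$ with the following property. Let $g$ be any isometry of $\Hy^3$, and suppose that $\Gamma_1\cap g\Gamma_2g^{-1}$ contains either
\begin{itemize}
\item[(a)] a $(1+\epsilon)$--quasi-Fuchsian surface group that is not Fuchsian, or
\item[(b)] a subgroup with critical exponent greater than $2-\epsilon$.
\end{itemize}
Then $\Gamma_1\cap g\Gamma_2g^{-1}$ has finite index in $\Gamma_1$ and in $g\Gamma_2g^{-1}$. In particular, $M_1,M_2$ are commensurable.
\end{theorem}

Virtual fibers have critical exponent 2, so (b) contains the commensurability theorem of \cite{MR2}. Case (a) is the main one. Both hypotheses pass to subgroups of finite index, so the common surface need only be known up to commensurability. This gives a surface analog of rigidity for the rational length set.

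\begin{corollary}\label{determine}
Fix $K>1$. If every $K$--quasi-Fuchsian surface subgroup of $\Gamma_1$ has a finite index subgroup that is conjugate into $\Gamma_2$, then $M_1,M_2$ are commensurable.
\end{corollary}

Theorem \ref{main} also has content when $M_1=M_2=\Hy^3/\Gamma$. Following \cite{MR2}, the \emph{multiplicity} of a surface group $\Delta$ in $M=\Hy^3/\Gamma$ is the number of $\Gamma$--conjugacy classes of subgroups of $\Gamma$ that are $\PSL(2,\C)$--conjugate to $\Delta$.

\begin{corollary}\label{multiplicity}
A closed, orientable, hyperbolic $3$--manifold is arithmetic if and only if, for every $K>1$, its non-Fuchsian $K$--quasi-Fuchsian surface groups have unbounded multiplicities.
\end{corollary}

In \S 4 we also show that any one surface as in (a), with $\epsilon$ depending only on $M$, has the same invariant trace field and quaternion algebra as $M$. In \S 5 we treat higher dimensions.

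The closest earlier results are the theorems of Margulis--Mohammadi \cite{MM} and Bader--Fisher--Miller--Stover \cite{BFMS} that a manifold with infinitely many totally geodesic surfaces is arithmetic. Many manifolds have no totally geodesic surfaces at all, whereas the surfaces in Theorem \ref{main}(a) exist in every closed hyperbolic 3--manifold. We use the finiteness and superrigidity theorems of \cite{BFMS}, and we follow \cite{BFMS,MM} in lifting surfaces to a projective bundle built from a Galois conjugate of $\Gamma$.

Two further arguments are needed. First, Al Assal--Lowe \cite{AL} (see also Han \cite{Han}) proved that nearly geodesic surfaces become dense, but Al Assal \cite{AA} showed that almost all of their area can still collect on a totally geodesic surface. We discard that area and prove that what remains equidistributes after renormalization. Second, a common surface does not reduce the structure group of either manifold's bundle. It identifies two bundles over a product, and we need a rigidity statement for such identifications (Lemma \ref{product}). Its proof compares independent copies of an action, a familiar device in cocycle superrigidity (see \cite{Fur}), and ends with an argument in the style of Margulis \cite{Mar}.

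Our method does not settle the question for closed geodesics, and it gives no estimate for $\epsilon$. It also leaves the following open.

\smallskip\smallskip

\noindent\textbf{Question.}
\textsl{If $M_1$ has no totally geodesic surfaces, can $\epsilon$ in Theorem \ref{main}(a) be chosen independently of $M_2$?}

\section{Notation and Preliminaries}

We work in $\Hy^n$ for any $n\geq 3$. Let $G^\pm$ be its isometry group and $G$ the identity component. A \emph{lattice} means a torsion-free cocompact lattice $\Gamma<G$. We write $M=\Hy^n/\Gamma$ and $X=\Gamma\bs G$, and $m$ denotes the Haar probability measure on $X$.

Fix a plane $\Hy^2\subset\Hy^n$ with boundary circle $C$. Let $W=\SO_0(2,1)<G$ be the corresponding subgroup, and $A=\set{a_t}$ its diagonal subgroup. The pointwise stabilizer $Z=\SO(n-2)$ of $C$ in $G$ commutes with $W$, and is trivial when $n=3$. Choosing a triple $t_0$ of distinct points of $C$ identifies $G/Z$ with the space of ordered triples of distinct points of $\partial\Hy^n$. The right actions of $A$ and $W$ on $(X,m)$ are ergodic by Moore's theorem.

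Suppose $B$ is a right $G$--space with an equivariant map to $X$. We call a probability measure on $B$ \emph{admissible} if it is $W$--invariant and projects to $m$. By ergodicity, the normalized restriction of an admissible measure to an invariant set of positive measure is again admissible. For a $\Gamma$--space $Y$, we write $X_Y=\Gamma\bs(G\times Y)$, with $G$ acting on the first coordinate.

We say $\Delta<G$ is \emph{$\epsilon$--Fuchsian} if there are a lattice $\Lambda<W$ (again torsion-free and cocompact), an isomorphism $\Lambda\to\Delta$, and an equivariant embedding $f\colon C\to\partial\Hy^n$ such that
\begin{equation}\label{sullivan}
\text{for every $y\in W$ there is $h\in G$ with }\ \sup_{q\in C}d\big(h^{-1}f(yq),q\big)\leq\epsilon.
\end{equation}
Here $d$ is the round metric. This is essentially the notion of Sullivan map in \cite{KLM}. When $n=3$, normalized $K$--quasiconformal maps tend uniformly to the identity as $K\to1$. So for each $\epsilon$, every $K$--quasi-Fuchsian group with $K$ close enough to 1 is $\epsilon$--Fuchsian. We associate to $\Delta$ the continuous equivariant map
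\[ F\colon W\to G/Z,\qquad F(y)=f(yt_0), \]
and call $x\in G$ a \emph{frame of $\Delta$} if $xZ\in F(W)$.

Let $\bG=\mathrm{PO}(n,1)$, viewed as an algebraic group over $\mathbf{Q}$ with real points $G^\pm$. Its identity component $\bG^\circ$ is absolutely simple for $n\geq4$, and for $n=3$ it is the restriction of scalars of $\PGL_2$ from $\mathbf{Q}(i)$. \emph{Zariski dense} will mean dense in $\bG^\circ$. A non-elementary discrete group is Zariski dense unless it preserves a proper totally geodesic subspace \cite{CG}. This applies to non-Fuchsian quasi-Fuchsian groups when $n=3$, and to any subgroup of a lattice with critical exponent $\delta>n-2$.

Let $\mathcal{P}$ be the set of lifts to $\Hy^n$ of the maximal closed, immersed, totally geodesic submanifolds of $M$ of dimension between $2$ and $n-1$. Put
\[ S=\set{\Gamma x\in X~:~x\Hy^2\subset\Pi\text{ for some }\Pi\in\mathcal{P}}. \]
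This set is invariant under $W$ and $Z$. The next theorem collects the known results that we need.

\begin{theorem}\label{summary}
Let $\Gamma<G$ be a lattice.
\begin{itemize}
\item[(a)] $\Gamma$ has finite index in its commensurator $\Comm(\Gamma)<G^\pm$ if and only if it is non-arithmetic.
\item[(b)] If two arithmetic lattices have Zariski dense intersection, then the intersection has finite index in both.
\item[(c)] If $\Gamma$ is non-arithmetic, then $\mathcal{P}$ consists of finitely many $\Gamma$--orbits. In particular, $S$ is closed and $m(S)=0$.
\item[(d)] If $x\in X\setminus S$, then $xW$ is dense in $X$, and for every continuous $\varphi$,
\[ \lim_{t\to\infty}\int_{\SO(2)}\varphi(xra_t)\,dr=\int_X\varphi\,dm. \]
\item[(e)] If $n=3$ and $K>1$, then $\Gamma$ contains a non-Fuchsian $K$--quasi-Fuchsian surface group.
\end{itemize}
\end{theorem}

\noindent{\bf Proof:}~Part (a) is due to Borel and Margulis \cite[Ch IX]{Mar}, (b) is \cite[\S 1.6]{GPS}, and (c) is \cite[Thm 1.1]{BFMS}. In (d), density follows from Ratner's theorem \cite{Ra2}, since a proper orbit closure projects to a proper closed totally geodesic submanifold \cite[Lemma 3.2]{BFMS}. The limit formula is then \cite[Cor 1.2]{Sh}.

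If $M$ has no totally geodesic surface, (e) is the theorem of \cite{KM}. If it has one, say $T$, then \cite{AA} provides connected $K_j$--quasi-Fuchsian minimal surfaces with $K_j\to1$ whose normalized area measures on the Grassmann bundle converge to the average of the volume measure and the area measure of $T$. By \cite{MS}, such an average is not a limit of connected totally geodesic surfaces.\qed

\begin{lemma}\label{place}
Let $\Gamma_1,\Gamma_2$ be lattices with $\Gamma_1$ non-arithmetic. After conjugating each of them in $G$, there are a number field $L\subset\mathbf{R}$, a field $k$ that is either $\C$ or $p$--adic, an embedding $\sigma\colon L(i)\to k$, and an absolutely simple factor $\bH$ of $\bG^\circ$ over $k$, with the following properties.
\begin{itemize}
\item[(a)] $\Gamma_1,\Gamma_2<\bG^\circ(L)$. If $g\in G^\pm$ and $\Gamma_1\cap g\Gamma_2g^{-1}$ is Zariski dense, then $g\in\bG(L)$.
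\item[(b)] Let $\rho\colon\bG^\circ(L)\to\bH(k)$ be the homomorphism induced by $\sigma$. Then $\rho(\Gamma_1)$ is unbounded, and $\rho|_{\Gamma_1}$ does not extend to a continuous homomorphism $G\to\bH(k)$.
\item[(c)] No nontrivial element of $\bG(L)$, viewed in $\bG(k)$, centralizes $\bH$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}~The field $L$ exists by local rigidity \cite[Ch VI, VII]{Rag}. Let $g$ be as in (a), and let $g'$ be its image under an automorphism of $\C$ fixing $L$. Then $g$ and $g'$ act in the same way by conjugation on the Zariski dense group $g^{-1}\Gamma_1g\cap\Gamma_2$. As $\bG^\circ$ has trivial centralizer in $\bG$, we get $g'=g$, proving (a).

Suppose $n\geq4$. Since $\Gamma_1$ is non-arithmetic, it is unbounded at some place of its adjoint trace field other than the given real one \cite[\S 3.2]{BFMS}. Let $\sigma$ extend this place and take $\bH=\bG^\circ$. A continuous extension of $\rho$ would force $k=\C$. It would induce an isomorphism of complex Lie algebras, so $\sigma$ would fix every $\tr\Ad\gamma$, which it does not. Here (c) is clear.

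Suppose $n=3$, so that $\bG^\circ(L)=\PGL_2(L(i))$. By \cite[Thm 8.3.2]{MacR}, the invariant trace field $k\Gamma_1=\mathbf{Q}(\tr^2\gamma:\gamma\in\Gamma_1)$ has an embedding in some $k$, other than the inclusion in $\C$ and its complex conjugate, at which $\Gamma_1$ is unbounded. Let $\sigma$ extend it, and let $\bH=\PGL_2$ be the factor for which $\rho$ applies $\sigma$ to matrix entries. A nontrivial continuous homomorphism $G\to\PGL_2(k)$ exists only for $k=\C$, and it is then conjugate to the identity or to complex conjugation. This gives (b). Finally, $\rho$ is injective and elements outside $\bG^\circ$ swap the two simple factors, which gives (c).\qed

\smallskip\smallskip

Our one use of superrigidity is through the following lemma. We write $E^{\bH}$ for the $\bH$--fixed vectors of a representation $E$.

\begin{lemma}\label{nomeasure}
Let $k\ni\sqrt{-1}$ be $\C$ or a $p$--adic field, and let $\tau\colon\Gamma\to\bG^\circ(k)$ have Zariski dense image. Let $\bH$ be a simple factor of $\bG^\circ$ over $k$ such that the projection of $\tau$ to $\bH(k)$ is unbounded and does not extend continuously to $G$. Then for any $k$--rational representation $E$ of $\bG^\circ$, every admissible measure on $X_{\bP(E)}$ is concentrated on $X_{\bP(E^{\bH})}$.
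\end{lemma}

\noindent{\bf Proof:}~Write $E=E^{\bH}\oplus E_1\oplus\dots\oplus E_r$, where each $E_i$ is irreducible and nontrivial on $\bH$. If the lemma fails, then for some $i$ the invariant set where the $E_i$--component is non-zero has positive measure. Restricting and projecting gives an admissible measure on $X_{\bP(E_i)}$. Since $\bG^\circ$ is adjoint, $E_i$ is a faithful representation of a group $\mathbb{Q}$ equal to either $\bH$ or $\bG^\circ$.

Now \cite[Thm 1.6]{BFMS} states that an unbounded, Zariski dense homomorphism $\Gamma\to\mathbb{Q}(k)$ extends continuously to $G$, provided there is an admissible measure on the projective bundle of a faithful irreducible representation and $(k,\mathbb{Q})$ is \emph{compatible} with $G$. Compatibility means the following. Let $P<G$ be a minimal parabolic subgroup with unipotent radical $U$, and let $\mathbb{J}<\mathbb{Q}$ be any nontrivial $k$--subgroup. Then under every continuous homomorphism $P\to (N(\mathbb{J})/\mathbb{J})(k)$, all nontrivial subgroups of $U$ have images with the same Zariski closure.

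This is automatic for $p$--adic $k$, as $P$ is connected. For $k=\C$ and $\mathbb{Q}=\bG^\circ$ it is verified in \cite[\S 3.4]{BFMS}. For $\mathbb{Q}=\PGL_2$ it holds because $N(\mathbb{J})/\mathbb{J}$ has abelian identity component and $U<[P,P]$. So the projection of $\tau$ to $\mathbb{Q}(k)$ extends, and hence so does its projection to $\bH(k)$. This is a contradiction.\qed

\section{Proof of Theorem \ref{main}}

We first isolate what the two cases of Theorem \ref{main} have in common. Call a sequence of subgroups $\Delta_j<\Gamma$ \emph{spreading} if it has the following property.

\begin{quote}
Let $B$ be a compact metrizable space with a continuous right $G$--action and a continuous equivariant map $p\colon B\to X$. Suppose that for infinitely many $j$ the covering $\Delta_j\bs G\to X$ lifts to a continuous equivariant map $\Psi_j\colon\Delta_j\bs G\to B$. Then $B$ carries an admissible measure.
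\end{quote}

\noindent Subsequences of a spreading sequence are spreading. If $Y$ is a compact metrizable $\Gamma$--space, then any point of $Y$ fixed by $\Delta_j$ gives such a lift to $B=X_Y$.

\begin{theorem}\label{precise}
Let $\Gamma_1,\Gamma_2<G$ be lattices with $\Gamma_1$ non-arithmetic. Let $\Delta_j<\Gamma_1$ be a spreading sequence of Zariski dense subgroups, and suppose $\Delta_j<g_j\Gamma_2g_j^{-1}$ with $g_j\in G^\pm$. Then for all large $j$, the intersection $\Gamma_1\cap g_j\Gamma_2g_j^{-1}$ has finite index in $\Gamma_1$ and in $g_j\Gamma_2g_j^{-1}$.
\end{theorem}

\begin{proposition}\label{spread}
A sequence $\Delta_j<\Gamma$ is spreading in each of the following cases.
\begin{itemize}
\item[(a)] The critical exponents of the $\Delta_j$ tend to $n-1$.
\item[(b)] $\Gamma$ is non-arithmetic, $\Delta_j$ is $\epsilon_j$--Fuchsian with $\epsilon_j\to0$, and some compact subset of $X\setminus S$ contains the image of a frame of every $\Delta_j$.
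\item[(c)] $n=3$, $\Gamma$ is non-arithmetic, and $\Delta_j$ is $\epsilon_j$--Fuchsian but not Fuchsian, with $\epsilon_j\to0$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}:}~For $\epsilon<1$, the subgroups in (a) and (b) are Zariski dense. So if both lattices are arithmetic, Theorem \ref{summary}(b) applies. Otherwise, as the statement is symmetric, we may assume that $\Gamma_1$ is non-arithmetic. If no $\epsilon$ works, there are counterexamples $(g_j,\Delta_j)$ with $\epsilon=1/j$, and after passing to a subsequence they are all of type (a) or all of type (b). The $\Delta_j$ are spreading by Proposition \ref{spread}, and this contradicts Theorem \ref{precise}.\qed

\smallskip\smallskip

\noindent{\bf Proof of Proposition \ref{spread}:}~Let $B$, $p$ be given. After passing to a subsequence, $\Psi_j$ exists for all $j$.

(a) If $\Delta$ has critical exponent $\delta\geq(n-1)/2$, then the bottom of the spectrum of $\Hy^n/\Delta$ is $\delta(n-1-\delta)$ by \cite{Su}. Hence there are smooth, compactly supported functions $\phi_j$ on $\Hy^n/\Delta_j$ with $\|\phi_j\|_2=1$ and $\|\nabla\phi_j\|_2\to0$. Lift them to $\Delta_j\bs G$ using a basepoint $o\in\Hy^n$. For $s\in G$, integration along geodesics gives
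\[ \|\phi_j(\cdot\, s)-\phi_j\|_2\leq d(o,so)\,\|\nabla\phi_j\|_2 . \]
So the probability measures $\phi_j^2\,dx$ are asymptotically $G$--invariant in total variation. Any weak limit of their images under $\Psi_j$ is $G$--invariant, and is therefore admissible.

\smallskip

(b) Put $\Omega=X\setminus S$. We first note that \emph{every $W$--invariant Radon measure $\nu$ on $\Omega$ is a multiple of $m$}, even though $\nu$ is not assumed to be finite. Indeed, let $\varphi\geq0$ be continuous with compact support in $\Omega$. Invariance, Fatou's lemma and Theorem \ref{summary}(d) give
\[ \int\varphi\,d\nu=\int_\Omega\int_{\SO(2)}\varphi(xra_t)\,dr\,d\nu(x)\quad\text{for all $t$, and so}\quad\int\varphi\,d\nu\geq\nu(\Omega)\int\varphi\,dm. \]
Thus $\nu$ is finite, and dominated convergence turns the inequality into an equality.

Let $\Lambda_j$ and $F_j$ be associated to $\Delta_j$ as in \S 2. We claim that for each $w\in W$ and each neighborhood $O$ of $1$ in $G$, the following holds for all large $j$, all $y\in W$ and all $x\in G$:
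\begin{equation}\label{almost}
F_j(y)=xZ\quad\Longrightarrow\quad F_j(yw)\subset xwOZ.
\end{equation}
To see this, choose $h$ as in (\ref{sullivan}). The triples $h^{-1}F_j(y)$ and $h^{-1}F_j(yw)$ are $\epsilon_j$--close to $t_0$ and $wt_0$. Hence $x=he_1z$ and $F_j(yw)=hwe_2Z$, where $z\in Z$ and $e_1,e_2\to1$ uniformly in $y$. Since $Z$ commutes with $w$,
\[ F_j(yw)=xw\cdot z^{-1}(w^{-1}e_1^{-1}we_2)z\cdot Z, \]
and (\ref{almost}) follows because $Z$ is compact.

For $y\in\Lambda_j\bs W$, let $b_j(y)=\Psi_j(F_j(y))$, which is a $Z$--orbit in $B$. Let $\beta_j$ be the $Z$--invariant probability measure on $B$ such that
\[ \int\psi\,d\beta_j=\int_{\Lambda_j\bs W}\psi(b_j(y))\,dy \]
for all $Z$--invariant $\psi$, where $dy$ is the Haar probability measure. By hypothesis there is a compact $Z$--invariant set $D_0\subset\Omega$ whose interior contains the image of a frame of each $\Delta_j$. As $F_j$ is continuous, $\beta_j(p^{-1}D_0)>0$. These numbers may tend to zero, so we renormalize and put
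\[ \beta_j'=\beta_j/\beta_j(p^{-1}D_0). \]

Let $D\subset\Omega$ be compact and $Z$--invariant. Every $W$--orbit in $\Omega$ is dense. So by compactness there are $w_1,\dots,w_r\in W$ and a neighborhood $O$ of $1$ such that each $x\in D$ satisfies $xw_iO\subset D_0$ for some $i$. For large $j$, (\ref{almost}) shows that if $b_j(y)\subset p^{-1}D$, then $b_j(yw_i)\subset p^{-1}D_0$ for some $i$. Since $dy$ is $W$--invariant, we obtain $\beta_j'(p^{-1}D)\leq r$. Therefore a subsequence of the $\beta_j'$ converges vaguely on $p^{-1}\Omega$ to a $Z$--invariant Radon measure $\beta$. As $p^{-1}D_0$ is compact, $\beta(p^{-1}D_0)\geq1$.

Next, let $w\in W$, and let $\psi$ be continuous and $Z$--invariant with compact support in $p^{-1}\Omega$. Then
\[ \int\psi(bw)\,d\beta_j(b)-\int\psi\,d\beta_j=\int_{\Lambda_j\bs W}\big(\psi(b_j(y)w)-\psi(b_j(yw))\big)\,dy. \]
By (\ref{almost}), the integrand tends to zero uniformly. For large $j$ it also vanishes unless $b_j(y)\subset p^{-1}D$, where $D\subset\Omega$ is a fixed compact set. The right side is thus $o(\beta_j(p^{-1}D_0))$, and so $\beta$ gives the same integral to $\psi$ and to its translate. Since $\beta$ is $Z$--invariant and $Z$ commutes with $W$, it follows that $\beta$ is $W$--invariant.

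Finally, $p_*\beta$ is a non-zero $W$--invariant Radon measure on $\Omega$, hence a multiple of $m$. After normalization, $\beta$ is admissible.

\smallskip

(c) We verify the last hypothesis of (b), and may assume $S\neq\emptyset$. Give $G$ a left-invariant Riemannian metric. For $\Pi\in\mathcal{P}$, let $S_\Pi=\set{x\in G:x\Hy^2=\Pi}$. These closed sets are pairwise disjoint, form a locally finite family by Theorem \ref{summary}(c), and are permuted by the cocompact group $\Gamma$. Hence they are at distance at least $3\eta$ from one another, for some $\eta>0$.

The set $F_j(W)\subset G$ is connected and $\Delta_j$--invariant. If it lay in the $\eta$--neighborhood of $\bigcup S_\Pi$, it would lie in the $\eta$--neighborhood of exactly one $S_\Pi$. Then $\Delta_j$ would preserve $\Pi$ and be Fuchsian. So each $\Delta_j$ has a frame at distance at least $\eta$ from $S$.\qed

\smallskip\smallskip

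We turn to Theorem \ref{precise}. Fix $L$, $k$, $\bH$ and $\rho$ as in Lemma \ref{place}. Write $X_i=\Gamma_i\bs G$, and let $m$ be the Haar measure on $X_1$. By Borel's density theorem, Lemma \ref{nomeasure} applies to the inclusion $\Gamma_1<\bG^\circ(k)$. Let $V$ be the Lie algebra of $\bH$ over $k$, an absolutely irreducible representation, and regard $\rho$ as a representation on $V$. The group $\Gamma_1\times\Gamma_2$ acts on $\bP(\End V)$ by $u\mapsto\rho(\gamma_1)u\rho(\gamma_2)^{-1}$. We let $G$ act diagonally on the right of $G\times G$.

\begin{lemma}\label{product}
No $W$--invariant probability measure on
\[ (\Gamma_1\times\Gamma_2)\bs\big(G\times G\times\bP(\End V)\big) \]
projects to a product measure $m\times\nu$ on $X_1\times X_2$.
\end{lemma}

\noindent{\bf Proof:}~Suppose $\beta$ is such a measure. Then $\nu$ is $W$--invariant. We will show that $\rho|_{\Gamma_1}$ extends to $G$. Below, an identity involving a group element is understood to hold almost everywhere for each fixed value of that element.

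\smallskip

\emph{Step 1: $\beta$ is concentrated on invertible maps.} Let $0<r<\dim V$. The locus where $u$ has rank $r$ is $W$--invariant. On it, the map $(x,y,u)\mapsto(x,\wedge^r(uV))$ is well defined with values in $(X_1)_{\bP(\wedge^rV)}$, and is $W$--equivariant. The line $\wedge^r(uV)$ is never fixed by $\bH$, because $V$ is irreducible. By Lemma \ref{nomeasure}, the locus has measure zero.

\smallskip

\emph{Step 2: eliminating $\Gamma_2$.} Disintegrate $\beta$ and lift to $G\times G$. We obtain probability measures $\beta_{x,y}$ on $\PGL(V)$ with
\[ \beta_{\gamma_1x,\gamma_2y}=\rho(\gamma_1)\,\beta_{x,y}\,\rho(\gamma_2)^{-1},\qquad\beta_{xw,yw}=\beta_{x,y}\quad(w\in W). \]
For $x,x'\in G$, choose $\Gamma_2y$ at random according to $\nu$, and then choose $u$ and $u'$ independently according to $\beta_{x,y}$ and $\beta_{x',y}$. Let $\alpha_{x,x'}$ be the law of $uu'^{-1}$, which does not depend on the choice of representative $y$. Because the base measure is a product, $\alpha_{x,x'}$ is defined for Haar almost every $(x,x')$, and
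\[ \alpha_{\gamma x,\gamma'x'}=\rho(\gamma)\,\alpha_{x,x'}\,\rho(\gamma')^{-1},\qquad\alpha_{xw,x'w}=\alpha_{x,x'} \]
for $\gamma,\gamma'\in\Gamma_1$ and $w\in W$.

\smallskip

\emph{Step 3: trivializing the bundle along $W$.} Given $x_1\in G$, choose $\Gamma_1x_2$ and $\Gamma_1x_3$ independently according to $m$. Then choose $u_{12},u_{23},u_{13}$ independently, with $u_{ij}$ distributed according to $\alpha_{x_i,x_j}$. The law of $u_{12}u_{23}u_{13}^{-1}$ does not depend on the representatives $x_2,x_3$. It is unchanged when $x_1$ is replaced by $x_1w$, and it is conjugated by $\rho(\gamma)$ when $x_1$ is replaced by $\gamma x_1$.

These laws therefore define an admissible measure on $(X_1)_{\bP(\End V)}$, where $\Gamma_1$ now acts by conjugation. The $\bH$--fixed vectors are the scalars, so Lemma \ref{nomeasure} gives $u_{12}u_{23}=u_{13}$ in $\PGL(V)$ almost surely. For fixed $x_1,x_2,x_3$ the two sides are independent, so they are constant. Hence $\alpha_{x,x'}$ is a point mass at some $u(x,x')$, and
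\[ u(x_1,x_2)\,u(x_2,x_3)=u(x_1,x_3). \]

Fix a typical $x_3$ and put $\theta(x)=u(x,x_3)$. Then $\theta\colon G\to\PGL(V)$ is measurable, $\theta(\gamma x)=\rho(\gamma)\theta(x)$, and $u(x,x')=\theta(x)\theta(x')^{-1}$. The $W$--invariance of $u$ now reads
\[ \theta(x)^{-1}\theta(xw)=\theta(x')^{-1}\theta(x'w). \]
Thus for each $w\in W$, the function $\theta(x)^{-1}\theta(xw)$ is essentially constant.

\smallskip

\emph{Step 4: extending to $G$.} Let $G_0$ be the set of $s\in G$ for which $\theta(x)^{-1}\theta(xs)$ is essentially constant, and call the constant $\pi(s)$. Then $G_0$ is a subgroup containing $W$, and $\pi$ is a homomorphism. It is continuous, since translation is continuous for convergence in measure on compact sets.

Let $s$ centralize $A$. The function $c(x)=\theta(x)^{-1}\theta(xs)$ descends to $X_1$ and satisfies
\[ c(xa_t)=\pi(a_t)^{-1}c(x)\,\pi(a_t). \]
If $k$ is $p$--adic, $\pi$ is trivial on $W$. If $k=\C$, then $\pi(a_t)$ is a one-parameter group that is diagonalizable with positive eigenvalues, by the representation theory of $\mathfrak{sl}_2$. In either case every orbit of the conjugation flow on $\bP(\End V)$ converges as $t\to\infty$, so recurrent points are fixed. The law of $c$ is an invariant probability measure for this flow. By Poincar\'e recurrence, $c(xa_t)=c(x)$, and by ergodicity of $A$ the function $c$ is constant. Hence $s\in G_0$.

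The centralizer of $A$ and the group $W$ generate $G$, so $G_0=G$. By Fubini's theorem, $\theta(x)=\theta_0\pi(x)$ almost everywhere for some $\theta_0\in\PGL(V)$. It follows that $\rho(\gamma)=\theta_0\pi(\gamma)\theta_0^{-1}$ for all $\gamma\in\Gamma_1$. By Borel's density theorem, $\theta_0\pi(G)\theta_0^{-1}$ lies in $\bH(k)$. This contradicts Lemma \ref{place}(b).\qed

\smallskip\smallskip

\noindent{\bf Proof of Theorem \ref{precise}:}~Let $\cC$ be the set of $c\in G^\pm$ for which $\Gamma_1\cap c\Gamma_2c^{-1}$ has finite index in both groups. It satisfies $\Gamma_1\cC\Gamma_2=\cC$, and it is either empty or a coset of $\Comm(\Gamma_1)$. So $\cC$ is closed and discrete by Theorem \ref{summary}(a).

We argue by contradiction, and pass to a subsequence so that $g_j\notin\cC$ for all $j$. Replacing $\Gamma_2$ by its mirror image if necessary and passing to a further subsequence, we may assume $g_j\in G$. We then normalize the two lattices as in Lemma \ref{place}, so that $g_j\in\bG^\circ(L)$ and $\cC\subset\bG(L)$.

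Let $\mathfrak{g}$ be the Lie algebra of $\bG$ over $k$, and let $\bG^\circ$ act on $\End\mathfrak{g}$ by conjugation. Write
\[ \End\mathfrak{g}=(\End\mathfrak{g})^{\bH}\oplus E \]
as representations of $\bG^\circ$, so that $E^{\bH}=0$. For $1\neq h\in\bG(L)$, the $E$--component of $\Ad h$ is non-zero by Lemma \ref{place}(c). It defines a point $e(h)\in\bP(E)$, and $e(\gamma h\gamma^{-1})=\gamma\, e(h)$ for $\gamma\in\Gamma_1$.

Consider the compact metrizable space
\[ Y=\bP(\End V)\times\bP(E)^{\cC}. \]
We let $\Gamma_1\times\Gamma_2$ act on the first factor as before, and on functions $\xi\colon\cC\to\bP(E)$ by
\[ ((\gamma_1,\gamma_2)\xi)(c)=\gamma_1\,\xi(\gamma_1^{-1}c\gamma_2). \]
Since $g_j\notin\cC$, we can define $\xi_j(c)=e(cg_j^{-1})$. The point $\kappa_j=(\rho(g_j),\xi_j)\in Y$ is fixed by $(\gamma,g_j^{-1}\gamma g_j)$ for every $\gamma\in\Delta_j$. Hence $x\mapsto(x,g_j^{-1}x,\kappa_j)$ defines a continuous equivariant map
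\[ \Psi_j\colon\Delta_j\bs G\longrightarrow B=(\Gamma_1\times\Gamma_2)\bs(G\times G\times Y) \]
over $X_1$. As the $\Delta_j$ are spreading, $B$ carries an admissible measure $\beta$. Since $m$ is ergodic, almost every ergodic component of $\beta$ is admissible. So we may assume that $\beta$ is ergodic.

By Ratner's theorem \cite{Ra1}, the image $\mu$ of $\beta$ in $X_1\times X_2$ is the invariant measure on a closed orbit of a closed connected subgroup $R<G\times G$ containing the diagonal copy of $W$. Since $\mu$ projects to $m$, the group $R$ projects onto the first factor. Then $R\cap(G\times1)$ is normal in the simple group $G$, and there are two cases.

If $R$ contains $G\times1$, then $\mu=m\times\nu$ for some $\nu$. Forgetting the coordinate $\xi$, we contradict Lemma \ref{product}.

Otherwise, $R$ injects into the second factor. It is then the graph of an automorphism of $G$ that fixes $W$ pointwise. So $R=\set{(s,z^{-1}sz):s\in G}$ for some $z\in G^\pm$ that centralizes $W$, and such a $z$ fixes $C$ pointwise. Let $(x_1,x_2)$ represent a point in the support of $\mu$, and put $c=x_1zx_2^{-1}$. The stabilizer of this point in $R$ is a lattice, and it is conjugate in the first factor to $\Gamma_1\cap c\Gamma_2c^{-1}$. Hence $c\in\cC$, and the set
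\[ \cC(x_1,x_2)=\set{c\in\cC~:~cx_2\text{ and }x_1\text{ agree on }C} \]
is non-empty. It is finite, as $\cC$ is closed and discrete and the pointwise stabilizer of $C$ is compact. It also satisfies
\[ \cC(\gamma_1x_1w,\gamma_2x_2w)=\gamma_1\,\cC(x_1,x_2)\,\gamma_2^{-1}. \]

Choose a point $(x_1,x_2,u,\xi)$ according to $\beta$, and then choose $c$ uniformly in $\cC(x_1,x_2)$. By the last identity, the law of $(x_1,\xi(c))$ is a well-defined admissible measure on $(X_1)_{\bP(E)}$. Since $E^{\bH}=0$, this contradicts Lemma \ref{nomeasure}.\qed\\[\baselineskip]

\noindent{\bf Remarks:} (1)~A closed hybrid of Gromov--Piatetski-Shapiro \cite{GPS} is not commensurable with the arithmetic manifolds from which its pieces are cut. Yet it shares a Zariski dense subgroup and a closed totally geodesic surface with each of them. So Fuchsian groups must be excluded in Theorem \ref{main}(a), and Zariski density alone is not enough.

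\smallskip

\noindent (2)~When $\Gamma_1$ is non-arithmetic, only finitely many subgroups $\Gamma_1\cap c\Gamma_2c^{-1}$ occur for $c\in\cC$. Let $N$ be the normal core of their intersection. If the surface group in Theorem \ref{main} surjects onto $\Gamma_1/N$, then $\Gamma_1<g\Gamma_2g^{-1}$, and $M_1$ covers $M_2$. Surface subgroups with prescribed finite quotients are constructed by Lafont--Rao--Sun \cite{LRS}.

\smallskip

\noindent (3)~We have used throughout that both manifolds are closed, and we make no claim in the cusped case.

\section{The surface spectrum and arithmeticity}

In this section $n=3$. Corollary \ref{determine} follows from Theorem \ref{main}, applied to a finite index subgroup of a surface group given by Theorem \ref{summary}(e).

\smallskip\smallskip

\noindent{\bf Proof of Corollary \ref{multiplicity}:}~Suppose $\Gamma$ is non-arithmetic, and apply Theorem \ref{main} with $\Gamma_1=\Gamma_2=\Gamma$. Let $\Delta<\Gamma$ be non-Fuchsian and $(1+\epsilon)$--quasi-Fuchsian. If $g^{-1}\Delta g<\Gamma$, then $g\in\Comm(\Gamma)$. The $\Gamma$--conjugacy class of $g^{-1}\Delta g$ depends only on $g\Gamma$. So the multiplicity of $\Delta$ is at most $[\Comm(\Gamma):\Gamma]$, which is finite.

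Now suppose $\Gamma$ is arithmetic, and let $\Delta<\Gamma$ be non-Fuchsian and $K$--quasi-Fuchsian. Let $\Theta<G$ be the stabilizer of its limit set. This is a proper closed subgroup whose Lie algebra is normalized by the Zariski dense group $\Delta$, so it is discrete. Since $\Delta$ acts cocompactly on the convex hull of the limit set, it has finite index in $\Theta$.

For $g\in\Comm(\Gamma)\cap G$, the group $\Theta\cap g\Gamma g^{-1}$ therefore has finite index in $\Theta$, and $\Theta g\Gamma$ is a finite union of left cosets of $\Gamma$. By Theorem \ref{summary}(a), for every $r$ we can choose $g_1,\dots,g_r\in\Comm(\Gamma)\cap G$ in distinct double cosets. The group $\Delta'=\Delta\cap\bigcap_ig_i\Gamma g_i^{-1}$ has finite index in $\Delta$. The groups $g_i^{-1}\Delta'g_i$ lie in $\Gamma$, and their limit sets are pairwise inequivalent under $\Gamma$. So $\Delta'$ has multiplicity at least $r$.\qed

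\smallskip\smallskip

In the next result the constant depends on only one manifold. We refer to \cite{MacR} for the invariant trace field $k\Gamma$ and the invariant quaternion algebra.

\begin{theorem}\label{invariants}
For each closed, orientable, hyperbolic $3$--manifold $\Hy^3/\Gamma$ there is $\epsilon>0$ with the following property. Every non-Fuchsian $(1+\epsilon)$--quasi-Fuchsian surface group $\Delta<\Gamma$ has the same invariant trace field and invariant quaternion algebra as $\Gamma$. Moreover, $\Delta$ is contained in some arithmetic Kleinian group if and only if $\Gamma$ is arithmetic.
\end{theorem}

\noindent{\bf Proof:}~Since $\Delta$ is Zariski dense, $k\Delta$ is not real. Once $k\Delta=k\Gamma$ is known, the quaternion algebras agree, as one contains the other. If $\Gamma$ is arithmetic, every proper subfield of $k\Gamma$ is totally real, and we are done. So let $\Gamma$ be non-arithmetic, and suppose $\Delta_j$ is a sequence of counterexamples with $\epsilon_j\to0$. It is spreading by Proposition \ref{spread}(c).

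Suppose first that $k\Delta_j\neq k\Gamma$ for infinitely many $j$. After passing to a subsequence, there is one embedding $\varsigma\colon k\Gamma\to\C$, other than the inclusion, that fixes every $k\Delta_j$. It is not complex conjugation, because $k\Delta_j$ is not real. The associated Galois conjugate $\rho'\colon\Gamma\to\PGL_2(\C)$ therefore does not extend to $G$. It is unbounded, as it preserves the squared traces of $\Delta_j$.

By Goursat's lemma, $\gamma\mapsto(\gamma,\rho'(\gamma))$ has Zariski dense image in $\PGL_2\times\PGL_2$, which is $\bG^\circ$ over $\C$. Let $E$ be the space of linear maps from the Lie algebra of the first factor to that of the second. The two adjoint representations of $\Delta_j$ are irreducible and have the same character, so they are isomorphic. Thus $\Delta_j$ fixes a point of $\bP(E)$, and $X_{\bP(E)}$ carries an admissible measure. This contradicts Lemma \ref{nomeasure}, with $\bH$ the second factor.

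We may now assume that $k\Delta_j=k\Gamma$ and that each $\Delta_j$ lies in an arithmetic Kleinian group. Take $\sigma$, $\rho$ and $V$ as in Lemma \ref{place} and \S 3, with $\Gamma_1=\Gamma_2=\Gamma$. On $k\Delta_j$, the embedding $\sigma$ is neither the inclusion in $\C$ nor its complex conjugate. By arithmeticity, $\rho(\Delta_j)$ has bounded traces on $V$, and being absolutely irreducible it is bounded.

Hence $\Delta_j$ fixes a point in the compact space $Y$ of probability measures on $\bP(V)$, and $X_Y$ carries an admissible measure. Taking barycenters in the fibers gives an admissible measure on $X_{\bP(V)}$. This again contradicts Lemma \ref{nomeasure}.\qed

\section{An extension to higher dimensions}

Closed hyperbolic $n$--manifolds contain nearly geodesic surfaces in every dimension $n\geq3$, by Hamenst\"adt \cite{Ham} for odd $n$ (see also \cite{KLM}) and Kahn--Rao \cite{KR} for even $n$. For $n\geq4$, distinct members of $\mathcal{P}$ can contain a common plane, so the proof of Proposition \ref{spread}(c) does not apply. We ask instead that the surface pass near one plane in general position.

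\begin{theorem}\label{higher}
Let $M_1=\Hy^n/\Gamma_1$ and $M_2=\Hy^n/\Gamma_2$ be closed, orientable, hyperbolic $n$--manifolds with $n\geq4$.
\begin{itemize}
\item[(a)] Suppose $M_1$ is non-arithmetic, and let $C'$ be a round circle that does not lie in the boundary of any lift of a proper closed totally geodesic submanifold of $M_1$. There is $\epsilon>0$ such that the conclusion of Theorem \ref{main} holds whenever $\Gamma_1\cap g\Gamma_2g^{-1}$ contains an $\epsilon$--Fuchsian surface group whose limit set is within Hausdorff distance $\epsilon$ of $C'$.
\item[(b)] There is $\epsilon>0$ such that the conclusion of Theorem \ref{main} holds whenever $\Gamma_1\cap g\Gamma_2g^{-1}$ has critical exponent greater than $n-1-\epsilon$.
\end{itemize}
\end{theorem}

By Theorem \ref{summary}(c), the circles allowed in (a) form an open dense set.

\smallskip\smallskip

\noindent{\bf Proof:}~The proof of Theorem \ref{main}(b) gives (b) without change. For (a), suppose $(g_j,\Delta_j)$ are counterexamples with $\epsilon_j\to0$. Choose triples of points in the limit sets that converge to a triple of distinct points of $C'$. After reordering the triples and passing to a subsequence, they give frames of $\Delta_j$ converging to some $x\in G$ with $xC=C'$. As $\Gamma_1x\notin S$, the sequence is spreading by Proposition \ref{spread}(b).

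To apply Theorem \ref{precise}, it remains to check that $\Delta_j$ is Zariski dense for large $j$. If not, then for infinitely many $j$ the Lie algebra of its Zariski closure gives a $\Delta_j$--invariant subspace of $V=\mathfrak{g}$ of some fixed dimension $0<r<\dim V$. So $X_Y$ carries an admissible measure, where $Y\subset\bP(\wedge^rV)$ is the Grassmannian. Since $V$ is irreducible, $Y$ has no $\bH$--fixed point. This contradicts Lemma \ref{nomeasure}.\qed

\end{document}
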